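\documentclass[10pt]{article}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newcommand{\startproof}{\noindent\textbf{Proof.} }
\newcommand{\finishproof}{\hfill $\blacksquare$ \\}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\geom}{\mathrm{geom}}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{The Plebanski sectors of the EPRL vertex\\ on an arbitrary polyhedral cell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle\vspace{-7mm}

\begin{abstract}
We extend the determination of the Plebanski sectors of the EPRL vertex from the 4-simplex to any cell bounded by a 3-sphere of convex polyhedra, in both Euclidean and Lorentzian signature. For Regge boundary data, we prove that the solutions of the self-dual half of the critical point equations are in bijection with the isometric maps of the boundary into flat 4-space. A critical point is thus a \textit{pair} of such maps. It is in sector (II+) or (II-) exactly when the two are mirror images enclosing a non-zero volume, and the reconstruction sign is then the product of the orientation and the sign of the sector. It is degenerate exactly when the two volumes agree, and otherwise it is in no Plebanski sector. A generic simplicial polytope with $m$ prime summands has $4^m$ Euclidean critical points, of which $4^m-2^{m+1}$ are in no sector. For the Euclidean vertex with $\gamma<1$, we prove that the Hessian is non-degenerate at every convex 4-polytope, and we obtain the large spin asymptotics for every generic simplicial polytope.
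\end{abstract}

\section*{The limitation and the general result}

Theorem 3 of \cite{engle2011}, as corrected in \cite{engle2013}, concerns a single 4-simplex. It places each critical point of the Euclidean EPRL vertex in one of the sectors (deg), (II+), (II-). In the last two cases it identifies the sign $\mu$ in the reconstruction theorem of \cite{bdfgh} with $\omega\nu$, where $\omega$ is the orientation of the Plebanski two-form and $\nu=\pm1$ in sector (II$\pm$). The Lorentzian analogue is in \cite{ez}. Two ingredients of the argument are special to the simplex: the constant two-form built from the bivectors, and the reconstruction theorem itself. Neither is available for the generalized vertex of \cite{kkl}.

We replace both. Let $\Sigma$ be the boundary of the cell, a 3-sphere glued from convex polyhedra. By a \textit{realization} of $\Sigma$ in $\R^4$ or $\C^4$ we mean a continuous map $\varphi$ which is affine and isometric on each polyhedron. Folds and self-intersections are allowed. Write $v(\varphi)$ for the signed 4-volume enclosed by $\varphi$, and $\bar\varphi$ for its mirror image. Our results are the following.
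\begin{enumerate}
\item For Regge data, the Euclidean critical points are precisely the pairs $(\varphi^+,\varphi^-)$ of real realizations, each up to proper motions. The Lorentzian ones are the pairs formed by a complex realization and its complex conjugate (theorem 1).
\item Such a point is in (deg) if and only if $v(\varphi^+)=v(\varphi^-)$. It is in (II+) or (II-) if and only if $\varphi^-=\bar\varphi^+$ and $v(\varphi^+)\neq0$, and then $\mu=\omega\nu$. All other points are in no sector. Data which are not Regge never give a non-degenerate sector (theorem 2).
\item For a generic simplicial polytope there are exactly $2^m$ realizations, where $m$ is the number of prime summands. The three sectors of \cite{engle2011} exhaust the Euclidean critical points if and only if $m=1$ (theorem 3).
\item For the Euclidean vertex with $\gamma<1$, the Hessian is non-degenerate if and only if both realizations are infinitesimally rigid. This holds at every convex polytope, and at all critical points of a generic simplicial polytope (theorem 4).
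\end{enumerate}
The asymptotic formula is proved only for this Euclidean vertex. In the Lorentzian case we classify the critical points but do not estimate the non-compact integral. We do not count the critical points of non-Regge data.

The result has a natural continuum reading. Each chiral half of a Plebanski two-form carries its own metric \cite{speziale}, and linear simplicity identifies the two metrics only on the boundary. The boundary of a 4-simplex determines its interior, so there the two agree everywhere. A larger boundary may bound two different flat geometries, and each half may then choose its own.

The closest earlier work on general vertices is that of Don\`a, Fanizza, Sarno and Speziale \cite{dfss} and Don\`a and Speziale \cite{ds}, on which the recent paper \cite{beltran} relies. They solve the critical point equations by spherical trigonometry on cycles of the boundary graph. They show that angle matching can suffice for multiple critical points, and that `modular' graphs can have more than two. They treat flat embeddability as a further restriction on shape-matched critical data. Theorem 1 shows that on a sphere it is automatic, in the sense of realizations. Bahr \cite{bahr} found boundary data with sixteen Euclidean critical points, eight of them neither geometric nor degenerate, and distinguished them using a bivector formula for the volume. His count is that of the case $m=2$ above.

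The passage from flatness of the \textit{full} four-dimensional holonomies to Regge geometry appears in \cite{asante,dona}; the point of theorem 1 is that one chiral half suffices, for edges of any valence. The idea of a sum over isometric maps, and its link with rigidity, come from three-dimensional gravity \cite{dgh,cm}. Non-degeneracy of the Hessian for the 4-simplex is due to Kami\'nski and Sahlmann \cite{ks}. The rigidity theorems we use are stated where they are needed.

\section*{Details of the classification}

Throughout, $\K$ is $\R$ or $\C$. We identify $\K^4$ with the quaternions over $\K$, and $\K^3$ with the imaginary ones. A bar denotes quaternionic conjugation, which is a $\K$-linear isometry of determinant $-1$ for the bilinear metric $\langle y,y\rangle=y\bar y$. An asterisk denotes complex conjugation of the coefficients. Each $G\in SO(4,\K)$ has the form $y\mapsto py\bar q$, with unit quaternions $p,q$ unique up to a common sign. We set $\rho^+(G)=\Ad_p$ and $\rho^-(G)=\Ad_q$, both in $SO(3,\K)$.

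A bivector is written $B=(B^+,B^-)$, where
\[
(u\wedge w)^+={\rm Im}(w\bar u),\qquad (u\wedge w)^-={\rm Im}(\bar u w),
\]
and Im is the $\K^3$ part. Thus $B^{\pm1}=B^{01}\pm B^{23}$ and cyclically, $B^\pm$ transforms by $\rho^\pm$, and the Hodge dual is $\star B=(B^+,-B^-)$. For a $\K^4$-valued one-form $e$ and a bivector-valued two-form $B$, these expressions give
\begin{gather}
\star(e\wedge e)=\big((e\wedge e)^+,(\bar e\wedge\bar e)^+\big),\qquad
(e\wedge e)^{+i}\wedge(e\wedge e)^{+i}=6\,e^0\wedge e^1\wedge e^2\wedge e^3, \label{sd}\\
\epsilon_{IJKL}B^{IJ}\wedge B^{KL}=2\left(B^{+i}\wedge B^{+i}-B^{-i}\wedge B^{-i}\right). \label{ebb}
\end{gather}
Space-time is $E=\kappa\R\oplus\R^3\subset\K^4$. In the Euclidean case $\K=\R$ and $\kappa=1$. In the Lorentzian case $\K=\C$ and $\kappa=i$, and the proper orthochronous Lorentz transformations are those with $q=p^*$.

By \textit{boundary data} we mean an oriented 3-sphere $\Sigma$, decomposed as a polyhedral complex with facets $a=0,\dots,r$, together with charts $x_a$ mapping the facets onto convex polyhedra $P_a\subset\R^3$. On each common 2-face $\Delta_{ab}$, the transition $x_a\circ x_b^{-1}$ is required to be affine and area preserving. Let $A_{ab}$ be the area of this face and $n_{ab}$ its outward unit normal in $P_a$, so that closure, $\sum_bA_{ab}n_{ab}=0$, holds. On a triangulation, all non-degenerate data $\{A_{ab},n_{ab}\}$ satisfying closure arise in this way.

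Let $\chi_a=\pm1$ according to whether $x_a$ preserves or reverses orientation. The data are \textit{Regge} if all transitions are isometries and all $\chi_a$ have one value $\chi$. There is then a unique $h_{ab}\in SO(3)$ which extends the differential of $x_a\circ x_b^{-1}$ and sends $n_{ba}$ to $-n_{ab}$. We also regard $h_{ab}$ as an element of $SO(4)$ fixing $1$.

A \textit{critical point} is a pair of solutions $\{R_a^+\},\{R_a^-\}\subset SO(3,\K)$ of
\begin{equation}\label{orient}
R_an_{ab}=-R_bn_{ba},
\end{equation}
with $R_a^-=(R_a^+)^*$ in the Lorentzian case. These are the critical point equations of the vertex amplitude \cite{bdfgh,bdfhp,dfss,ds}. Solutions differing by an overall rotation $R_a\mapsto RR_a$ are counted as one. The bivectors of the critical point are
\[
B_{ab}=A_{ab}\,(R_a^+n_{ab},R_a^-n_{ab}).
\]

We will use two consequences of the simple connectedness of $\Sigma$. First, if group elements $U_{ab}=U_{ba}^{-1}$ have trivial ordered product around every edge of $\Sigma$, then $U_{ab}=G_a^{-1}G_b$ for some $\{G_a\}$. Second, constant one-forms on the facets, whose pull-backs agree on every 2-face, form the differential of a continuous piecewise affine map.

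For a realization $\varphi:\Sigma\to\K^4$ of Regge data, there is a unique $G_a\in SO(4,\K)$ with $d\varphi=G_a\,dx_a$ on facet $a$. Define
\[
R_a(\varphi):=\rho^+(G_a),\qquad N_a:=G_a1,\qquad
v(\varphi):=\frac14\sum_a{\rm vol}(P_a)\,\langle N_a,\varphi|_a\rangle ,
\]
where the last inner product is constant on the facet. Summing the volumes of cones and using Stokes' theorem, one has
\begin{equation}\label{vol}
\int_X d\varphi^0\wedge d\varphi^1\wedge d\varphi^2\wedge d\varphi^3=\chi\,v(\varphi)
\end{equation}
for any piecewise affine extension of $\varphi$ to an oriented ball $X$ with $\partial X=\Sigma$. In particular $v$ is invariant under proper motions. If $G_ay=p_ay\bar q_a$, then $d\bar\varphi=-q_a\,dx_a\,\bar p_a$, so that
\begin{equation}\label{mirror}
R_a(\bar\varphi)=\rho^-(G_a),\qquad v(\bar\varphi)=-v(\varphi).
\end{equation}

The reconstruction rests on the following elementary fact.

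\head{Lemma 1}
{\it Let $\ell\in\K^4$ satisfy $\langle\ell,\ell\rangle\neq0$. If $G\in SO(4,\K)$ fixes $\ell$ and $\rho^+(G)=1$, then $G=1$. If $\Omega\in\mathfrak{so}(4,\K)$ annihilates $\ell$ and has zero self-dual part, then $\Omega=0$.}

\startproof
In both cases the map is right multiplication by a quaternion. Since $\ell$ is invertible, that quaternion is determined by the image of $\ell$.
\finishproof

\head{Theorem 1 (reconstruction).}
{\it For Regge data, the map $\varphi\mapsto\{R_a(\varphi)\}$ induces a bijection from realizations in $\K^4$, up to proper motions, to solutions of (\ref{orient}) in $SO(3,\K)$, up to an overall rotation.}

\startproof
For a unit $n\in\R^3$ and $\theta\in\K/2\pi\Z$, let $D_n(\theta)$ be the map $y\mapsto e^{\theta n/2}\,y\,e^{\theta n/2}$. These are all the elements of $SO(4,\K)$ which fix the plane orthogonal to $1$ and $n$ pointwise. Moreover $\rho^\pm(D_n(\theta))=\Rot_n(\pm\theta)$, the rotation about $n$ by $\pm\theta$.

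If $\varphi$ is a realization, continuity implies that $G_a^{-1}G_bh_{ab}^{-1}$ fixes every vector tangent to $\Delta_{ab}$ in $P_a$. Hence there are unique \textit{dihedral angles} $\theta_{ab}$ with
\begin{equation}\label{angles}
G_a^{-1}G_b=D_{n_{ab}}(\theta_{ab})\,h_{ab},\qquad
R_a^{-1}R_b=\Rot_{n_{ab}}(\theta_{ab})\,h_{ab}.
\end{equation}
The second equation implies (\ref{orient}).

Conversely, let $\{R_a\}$ solve (\ref{orient}). Then $R_a^{-1}R_bh_{ab}^{-1}$ fixes $n_{ab}$, so the second equation in (\ref{angles}) defines $\theta_{ab}$. Set $U_{ab}:=D_{n_{ab}}(\theta_{ab})h_{ab}$. It agrees with $h_{ab}$ on vectors tangent to the face, and $\rho^+(U_{ab})=R_a^{-1}R_b$. Lemma 1 gives $U_{ab}U_{ba}=1$.

Now let $a_1,\dots,a_l$ be the facets around an edge of $\Sigma$, and let $U=U_{a_1a_2}\cdots U_{a_la_1}$. The edge lies in every face crossed, so each factor carries the edge vector in one chart to the edge vector in the preceding chart. Thus $U$ fixes a non-zero real vector. The product $\rho^+(U)$ telescopes to $1$, so $U=1$ by lemma 1.

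It follows that $U_{ab}=G_a^{-1}G_b$. Choosing $G_0$ with $\rho^+(G_0)=R_0$ gives $\rho^+(G_a)=R_a$ for all $a$. The one-forms $G_a\,dx_a$ agree on the faces, and integrate to a realization with $R_a(\varphi)=R_a$.

Finally, by (\ref{angles}), the angles $\theta_{ab}$ determine both $\varphi$ up to proper motions and $\{R_a\}$ up to an overall rotation, and are determined by either.
\finishproof

We write $\varphi\sim\varphi'$ for equality up to proper motions, and represent a critical point by realizations $\varphi^\pm$ with $R_a(\varphi^\pm)=R_a^\pm$. In the Lorentzian case we take $\varphi^-=(\varphi^+)^*$. By (\ref{mirror}) and (\ref{angles}), passing to the mirror image negates all dihedral angles.

Let us next define the sectors. For arbitrary boundary data, a critical point determines a two-form $\beta$ on $\Sigma$, given on facet $a$ by
\[
\beta(u,w)=\chi_a\,(R_a^+z,R_a^-z),\qquad z=dx_a(u)\times dx_a(w).
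\]
Its integral over $\Delta_{ab}$, oriented as part of the boundary of facet $a$, is $B_{ab}$. By (\ref{orient}), its pull-backs to $\Delta_{ab}$ from the two sides agree, so $\beta$ is closed.

An \textit{extension} of $\beta$ is a bivector-valued two-form $B$ on a triangulated, oriented, piecewise linear 4-ball $X$ with $\partial X=\Sigma$. We require that $B$ be constant on each 4-simplex, that its pull-backs to each interior tetrahedron agree, and that it pull back to $\beta$ on $\Sigma$. In the Lorentzian case we also require $B^-=(B^+)^*$; this says that $\kappa B$ is a real bivector of $E$. Set
\[
W:=\kappa^{-1}\int_X\epsilon_{IJKL}B^{IJ}\wedge B^{KL}\in\R,\qquad \omega:=\sgn\,W .
\]

\head{Lemma 2}
{\it Every critical point has an extension, and $W$ is the same for all of them. For Regge data,
\begin{equation}\label{W}
W=12\,\chi\,\kappa^{-1}\left(v(\varphi^+)-v(\varphi^-)\right).
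\end{equation}}

\startproof
Let $X$ be the cone over a simplicial subdivision of $\Sigma$. The integrals of $\beta$ over triangles form a cocycle on $\Sigma$, hence the coboundary of a 1-cochain. Extend this cochain by zero to $X$. On each 4-simplex, its coboundary is the set of fluxes of a unique constant two-form, by lemma 1 of \cite{engle2011}. These forms give an extension.

Any extension is closed on a contractible space, so $B=d\alpha$ for a piecewise polynomial one-form $\alpha$. Then $\int_XB^{IJ}\wedge B^{KL}=\int_\Sigma\alpha^{IJ}\wedge\beta^{KL}$. Two primitives of $\beta$ differ by an exact form, since $H^1(\Sigma)=0$, and so give the same integral.

For Regge data, extend $\varphi^\pm$ affinely over the cone, sending the apex to $0$. Then
\[
B=\chi\left((d\varphi^+\wedge d\varphi^+)^+,\ (d\varphi^-\wedge d\varphi^-)^+\right)
\]
is an extension, and (\ref{W}) follows from (\ref{sd}), (\ref{ebb}) and (\ref{vol}).
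\finishproof

We say that the critical point is in sector (deg) if $\omega=0$. It is in sector (II$\pm$), with $\nu=\pm1$, if $\omega\neq0$ and some extension has the form $B=\pm\star(e\wedge e)$ on every 4-simplex, with the same sign throughout. Here $e$ is a constant, non-degenerate, $E$-valued cotetrad on each 4-simplex, and no continuity of $e$ is assumed. Sectors (I$\pm$) are defined likewise with $B=\pm\kappa^{-1}e\wedge e$. For a 4-simplex the constant two-form of \cite{engle2011} is an extension, and the ordering of the simplex fixes the orientation of $X$. A critical point therefore has, in our sense, the sector and orientation given to it in \cite{engle2011,engle2013}.

It remains to define the geometrical bivectors. Let $\varphi$ take values in $E$, with $v(\varphi)\neq0$, and put $\mu(\varphi):=\sgn(\kappa^{-1}v(\varphi))$. The vectors $N_a^{\rm out}:=\mu(\varphi)\kappa N_a\in E$ are the unit normals for which the enclosed volume is positive. When $\varphi$ is an embedding, they are the usual outward normals. Set
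\[
B^\geom_{ab}(\varphi):=\kappa^{-1}A_{ab}\,N_a^{\rm out}\wedge G_an_{ab}.
\]
For a convex Euclidean polytope this is $A_{ab}\,N_a^{\rm out}\wedge N_b^{\rm out}/|N_a^{\rm out}\wedge N_b^{\rm out}|$, as in \cite{engle2011}.

\head{Lemma 3}
{\it If $f,f':\R^3\to E$ are injective linear maps with $f'\wedge f'=c\,f\wedge f$ and $c=\pm1$, then $c=1$ and $f'=\pm f$.}

\startproof
The planes $f(u)\wedge f(w)$ span the image of $f$, so the two images agree, and $f'=fL$ with $L\in GL(3,\R)$. The hypothesis says that $(\det L)L^{-T}$ is $c$ times the identity. Taking determinants gives $(\det L)^2=c$. Hence $c=1$ and $L=\pm1$.
\finishproof

The generalization of the corrected theorem of \cite{engle2013} is then the following.

\head{Theorem 2 (sectors).}
{\it Consider a critical point, in either signature.
\begin{enumerate}
\item[(i)] It is never in (I$\pm$). If the data are not Regge, it is not in (II$\pm$).
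\item[(ii)] For Regge data, it is in (deg) if and only if $v(\varphi^+)=v(\varphi^-)$.
\item[(iii)] For Regge data, it is in (II+) or (II-) if and only if $\varphi^-\sim\bar\varphi^+$ and $v(\varphi^+)\neq0$. In that case there are a unique sign $\mu$ and a realization $\varphi$ in $E$, unique up to translation and inversion, with $B_{ab}=\mu B_{ab}^\geom(\varphi)$. Furthermore $\nu=\chi$ and $\omega=\chi\mu$, so that
\[
\mu=\omega\nu .
\]
\end{enumerate}}

\startproof
Part (ii) is equation (\ref{W}). For the rest, choose $H_a\in SO(4,\K)$ preserving $E$, with $\rho^\pm(H_a)=R_a^\pm$. On facet $a$,
\begin{equation}\label{beta}
\beta=\chi_a\star(H_a\,dx_a\wedge H_a\,dx_a).
\end{equation}
All values of this form are divisible by the single vector $H_a1$. In sector (I$\pm$), its values on a boundary tetrahedron would span all bivectors of a 3-space, and these have no common divisor. This excludes (I$\pm$).

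\textit{Necessity.} Suppose $B=\nu\star(e\wedge e)$ on every 4-simplex of an extension. On a boundary tetrahedron in facet $a$, lemma 3 and (\ref{beta}) give $\chi_a=\nu$ and $e=\pm H_a\,dx_a$. On an interior tetrahedron, lemma 3 shows that the two pull-backs of $e$ agree up to sign.

Take a triangle of $X$ contained in $\Delta_{ab}$. The 4-simplices containing it form a chain leading from facet $a$ to facet $b$, with consecutive members sharing a tetrahedron that contains the triangle. Therefore $H_a\,dx_a=\pm H_b\,dx_b$ on $\Delta_{ab}$. All transitions are thus isometries, and the data are Regge with $\chi=\nu$. This completes (i).

It also follows that $H_a^{-1}H_b=\pm D_{n_{ab}}(\theta)h_{ab}$ for some $\theta$. Applying $\rho^+$ and $\rho^-$ shows that $\varphi^+$ and $\varphi^-$ have opposite dihedral angles. Hence $\varphi^-\sim\bar\varphi^+$, and $\omega\neq0$ gives $v(\varphi^+)\neq0$.

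\textit{Sufficiency.} Suppose $\varphi^-\sim\bar\varphi^+$ and $v(\varphi^+)\neq0$. Multiplying $\varphi^+$ on the right by a unit quaternion leaves $R_a(\varphi^+)$ fixed, and changes $R_a(\bar\varphi^+)$ by an arbitrary overall rotation. So there is $\varphi\sim\varphi^+$ with $R_a(\varphi)=R_a^+$ and $R_a(\bar\varphi)=R_a^-$. By (\ref{mirror}), $G_a=\pm H_a$, so after a translation $\varphi$ takes values in $E$.

Extend $\varphi$ over the cone, sending the apex to a point of $E$ which lies in none of the hyperplanes of the facets. Then $e=d\varphi$ is non-degenerate on each 4-simplex, and $B=\chi\star(e\wedge e)$ is an extension. By (\ref{W}), $W=24\chi\kappa^{-1}v(\varphi)\neq0$. Thus $\nu=\chi$ and $\omega=\chi\mu(\varphi)$, while
\[
B_{ab}=A_{ab}\,N_a\wedge G_an_{ab}=\mu(\varphi)\,B_{ab}^\geom(\varphi).
\]

\textit{Uniqueness.} Suppose $B_{ab}=\mu'B^\geom_{ab}(\varphi')$, with $d\varphi'=G_a'\,dx_a$. The normals of $P_a$ span $\R^3$, so $R_a^\pm=\mu'\mu(\varphi')\rho^\pm(G_a')$. Taking determinants gives $\mu'=\mu(\varphi')$, and then $G_a'=\pm G_a$. Continuity makes this sign independent of $a$. So $\varphi'$ is a translate of $\pm\varphi$, and $\mu'=\mu(\varphi)$.
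\finishproof

The boundary of a non-degenerate 4-simplex has just two realizations, which are mirror images, and one recovers the result of \cite{engle2013}.

In general there are critical points in no sector, even for very simple convex data. Let $\Sigma$ be the boundary of the regular cross-polytope with vertices $\pm u_1,\dots,\pm u_4$, where the $u_i$ are orthonormal. Let $\varphi^+$ be the inclusion. Let $\varphi^-$ replace each coordinate by its absolute value, which folds all sixteen facets onto one. Then $|v(\varphi^+)|=2/3$ and $v(\varphi^-)=0$, so this critical point is in no sector. Its dihedral angles are $\theta^+_{ab}=\pm\pi/3$ and $\theta^-_{ab}=\pi$. By (\ref{angles}),
\[
\langle H_a1,H_b1\rangle=\pm\cos\tfrac12(\theta^+_{ab}-\theta^-_{ab})=\pm\tfrac12,
\]
so no two adjacent normals are parallel. Moreover, in $\varphi^-$ the image of $-u_4$ can be moved freely on the circle of points at distance $\sqrt2$ from $u_1,u_2,u_3$. These data therefore have a continuum of critical points.

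\section*{Details of the counting and the asymptotics}

An \textit{infinitesimal flex} of a real realization is a continuous $\R^4$-valued function on $\Sigma$ which, on each facet, is the velocity field of an infinitesimal Euclidean motion. The realization is \textit{infinitesimally rigid} if every flex comes from a single such motion.

Let $\Sigma$ now be a triangulation. A \textit{missing tetrahedron} is a set of four vertices whose four triangles belong to $\Sigma$ while the tetrahedron does not. Cutting along its boundary and capping both sides gives two smaller triangulated spheres. Repeating this yields spheres $\Sigma_1,\dots,\Sigma_m$ with no missing tetrahedra, the \textit{prime summands} of $\Sigma$. Call a placement of the vertices \textit{generic} if its coordinates are algebraically independent over $\mathbb{Q}$; almost every placement is generic. We use three known results.
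\begin{enumerate}
\item[(a)] The graph of a prime triangulated 3-sphere is $K_5$ or 5-connected, and is generically globally rigid in $\R^4$. That is, a generic placement is determined up to congruence by its edge lengths \cite{cjt}.
\item[(b)] A graph which is generically globally rigid in $\R^d$ is also generically globally rigid in $\C^d$. For placements with full affine span, congruence in $\C^d$ means equivalence under $O(d,\C)$ and translations \cite{gt}.
\item[(c)] For a generic placement of a triangulated 3-sphere in $\R^4$, every assignment of velocities to the vertices which preserves the edge lengths to first order comes from an infinitesimal Euclidean motion \cite{kalai}.
\end{enumerate}

\head{Theorem 3 (counting).}
{\it Let $\Sigma$ have $m$ prime summands, and let its Regge data be induced by a generic placement $\varphi_0$ in $E$ with spacelike tetrahedra. Up to proper motions there are exactly $2^m$ realizations in $\C^4$, and all of them can be taken in $E$.
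\begin{enumerate}
\item[(i)] In the Euclidean case all realizations are infinitesimally rigid, and there are $4^m$ critical points. Of these, $2^m$ are in (deg), $2^m$ are in (II+) or (II-), and $4^m-2^{m+1}$ are in no sector.
\item[(ii)] In the Lorentzian case there are $2^m$ critical points, all in (II+) or (II-).
\end{enumerate}
In both cases $\omega\nu=+1$ for exactly half of the points in sector (II).}

\startproof
A realization of a triangulation is the same as a placement of its vertices with the prescribed squared edge lengths. The placement $\varphi_0$ remains generic when regarded in $\C^4$. By (a) and (b), each $\Sigma_i$ has exactly two such placements up to proper motions, namely $\varphi_0$ and $\bar\varphi_0$.

By genericity, a missing tetrahedron has non-zero Gram determinant. Any two of its placements therefore differ by a unique proper motion, which preserves $E$ if both lie in $E$. So at each cut, the classes of placements of the whole correspond bijectively to pairs of classes of placements of the two sides. By induction the realizations are $\varphi_s$, $s\in\{\pm1\}^m$, where $\varphi_s$ lies in $E$ and is properly congruent on $\Sigma_i$ to $\varphi_0$ if $s_i=1$ and to $\bar\varphi_0$ if $s_i=-1$. In particular $\bar\varphi_s\sim\varphi_{-s}$.

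In the Euclidean case the number of real classes is the same, because classes are determined by their dihedral angles. By (c), a flex of $\varphi_s$ is a single infinitesimal motion on each summand. Neighbouring summands share four affinely independent vertices, so these motions coincide.

By (\ref{vol}), $\chi v$ is $1/24$ times the sum, over the oriented tetrahedra, of the determinants of their four vertex vectors. Let $v_i$ be given by the same formula for $\Sigma_i$ and $\varphi_0$. The caps cancel, so $v(\varphi_s)=\sum_is_iv_i$.

The cycles $[\Sigma_i]$ are linearly independent. Indeed, each cap occurs in exactly two summands with opposite orientations, so a vanishing combination has all coefficients equal, whereas $\sum_i[\Sigma_i]=[\Sigma]\neq0$. Determinants of different sets of four vertices are linearly independent polynomials. Hence the $\kappa^{-1}v_i$ are the values at $\varphi_0$ of linearly independent rational polynomials. By genericity, the numbers $v(\varphi_s)$ are non-zero and distinct.

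Now apply theorem 2. The Euclidean point $(\varphi_s,\varphi_{s'})$ is in (deg) exactly when $s'=s$, and in sector (II) exactly when $s'=-s$. In the Lorentzian case $\varphi_s^*=-\bar\varphi_s\sim\bar\varphi_s$, so every point is in sector (II). Finally, $s\mapsto-s$ reverses $\mu$.
\finishproof

We turn to the Euclidean amplitude, for arbitrary polyhedral Regge data and $0<\gamma<1$. Identify the real unit quaternions with $SU(2)$. For each face, with $a<b$, choose a lift $\hat h_{ab}\in SU(2)$ of $h_{ab}$ and a unit spinor $\zeta_{ab}$ with $n_{ab}\zeta_{ab}=i\zeta_{ab}$. With the Regge phase convention of \cite{bdfgh}, the coherent vertex amplitude is $\mathcal{A}=Z(j^+)Z(j^-)$, where $j^\pm_{ab}=\frac12(1\pm\gamma)k_{ab}$ and
\[
Z(j)=\int\prod_{a=1}^rdg_a\prod_{a<b}\big\langle\zeta_{ab},\,g_a^{-1}g_b\hat h_{ab}^{-1}\zeta_{ab}\big\rangle^{2j_{ab}},\qquad g_0=1 .
\]
The Haar measures are normalized, and sums and products over $a<b$ run over faces. The $j^\pm_{ab}$ are half-integers, and we assume that each $\sum_bj^\pm_{ab}$ is an integer, since otherwise $\mathcal{A}=0$. Generic areas are not commensurable, so we let $\lambda\to\infty$ with
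\[
k_{ab}=\lambda A_{ab}+O(1).
\]

For a real realization $\varphi$, choose lifts $p_a\in SU(2)$ of $R_a(\varphi)$ and define $\Theta_{ab}\in\R/4\pi\Z$ by $p_a^{-1}p_b=e^{\Theta_{ab}n_{ab}/2}\hat h_{ab}$. By (\ref{angles}), $\Theta_{ab}=\theta_{ab}$ modulo $2\pi$, and one may take $\Theta(\bar\varphi)=-\Theta(\varphi)$. The phase $\exp(i\sum j_{ab}\Theta_{ab})$ does not depend on the lifts $p_a$. Put $w_{ab}=R_a(\varphi)n_{ab}=-w_{ba}$. For $\xi_a\in\R^3$ with $\xi_0=0$, define the quadratic form
\[
Q_\varphi(\xi)=\sum_{a<b}A_{ab}\left[\tfrac12\,|w_{ab}\times(\xi_a-\xi_b)|^2+i\,w_{ab}\cdot(\xi_a\times\xi_b)\right].
\]

\head{Lemma 4}
{\it If $\varphi$ is infinitesimally rigid, the real part of $Q_\varphi$ is positive definite, and so $Q_\varphi$ is non-degenerate. Otherwise $Q_\varphi$ is degenerate.}

\startproof
The elements of $\mathfrak{so}(4)$ annihilating the tangent plane of $\varphi(\Delta_{ab})$ form a line. By (\ref{angles}) it is spanned by an element $T_{ab}$ with self-dual part $w_{ab}$, and $T_{ba}=-T_{ab}$.

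Suppose the real part vanishes at a real $\xi\neq0$. Then $\xi_a-\xi_b=t_{ab}w_{ab}$, with the $t_{ab}=t_{ba}$ not all zero. The sum of $t_{ab}T_{ab}$ around an edge has zero self-dual part and annihilates the edge vector, so it vanishes by lemma 1. Hence $t_{ab}T_{ab}=\Omega_a-\Omega_b$ for some $\Omega_a\in\mathfrak{so}(4)$. The one-forms $\Omega_a\,d\varphi$ agree on the faces and integrate to a non-trivial flex.

Conversely, the rotational parts $\Omega_a$ of a non-trivial flex satisfy $\Omega_a-\Omega_b=t_{ab}T_{ab}$, with the $t_{ab}$ not all zero. Let $\xi_a$ be the self-dual part of $\Omega_a-\Omega_0$. Then $\xi\neq0$ and $\xi_a-\xi_b$ is parallel to $w_{ab}$. For any $\xi'$, the polarization of $Q_\varphi$ is therefore
\begin{align*}
Q_\varphi(\xi,\xi')&=\frac i2\sum_{a<b}A_{ab}\,w_{ab}\cdot(\xi_b\times\xi_b'-\xi_a\times\xi_a')\\
&=-\frac i2\sum_a(\xi_a\times\xi_a')\cdot\sum_bA_{ab}w_{ab},
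\end{align*}
which vanishes by closure.
\finishproof

When $\varphi$ is infinitesimally rigid, set $c_\varphi=(\det Q_\varphi)^{-1/2}\neq0$. The branch is the one which is continuous on matrices with positive definite real part, and positive on real ones.

\head{Theorem 4 (asymptotics).}
{\it Let the boundary data be Regge.
\begin{enumerate}
\item[(i)] The Hessian at $(\varphi^+,\varphi^-)$ is non-degenerate if and only if both realizations are infinitesimally rigid. In particular, it is non-degenerate at $(\varphi,\bar\varphi)$ whenever $\varphi$ is the boundary of a convex 4-polytope, with its natural facets.
\item[(ii)] If there is no real realization, $\mathcal{A}$ decays exponentially in $\lambda$.
\item[(iii)] If all real realizations are infinitesimally rigid, as in theorem 3, they are finite in number up to proper motions, and
\begin{align*}
\mathcal{A}=\frac{1}{\left(\pi(1-\gamma^2)^{3/2}\lambda^3\right)^{r}}
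\Big[&\sum_{\varphi^+,\varphi^-}c_{\varphi^+}c_{\varphi^-}\,
e^{\,i\sum_{a<b}\left(j^+_{ab}\Theta_{ab}(\varphi^+)+j^-_{ab}\Theta_{ab}(\varphi^-)\right)}\\
&+O(\lambda^{-1})\Big].
\end{align*}
\end{enumerate}}

\startproof
Consider $Z(j)$ with $j_{ab}=\Lambda A_{ab}+O(1)$. Each inner product in the integrand has modulus at most $1$, with equality exactly when $\Ad_{g_a}$ and $\Ad_{g_b}$ satisfy (\ref{orient}). By compactness, the integrand is exponentially small outside any fixed neighbourhood of the solutions. With theorem 1, this proves (ii).

Each class of realizations gives $2^r$ solutions $g_a=\pm p_a$ with $g_0=p_0=1$, and these contribute equally. Put $g_a=e^{\xi_a/2}p_a$ and $\delta=\xi_b-\xi_a$. The inner product for the face $ab$ is $e^{i\Theta_{ab}/2}F_{ab}$, where $F_{ab}$ is the expectation value of
\[
e^{-\xi_a/2}e^{\xi_b/2}=1-\tfrac18|\delta|^2+\tfrac12\delta-\tfrac14\,\xi_a\times\xi_b+O(|\xi|^3)
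\]
in the spinor $p_a\zeta_{ab}$. An imaginary quaternion $u$ has expectation value $i\,w_{ab}\cdot u$ in this spinor, so
\[
2\log F_{ab}=i\,w_{ab}\cdot\delta-\tfrac14|w_{ab}\times\delta|^2-\tfrac i2\,w_{ab}\cdot(\xi_a\times\xi_b)+O(|\xi|^3).
\]
The linear terms cancel by closure, leaving
\[
\sum_{a<b}2A_{ab}\log F_{ab}=-\tfrac12Q_\varphi(\xi)+O(|\xi|^3).
\]
The first sentence of (i) now follows from lemma 4. For the second we use Whiteley's theorem \cite{whiteley}: the bar framework formed by the edges of a convex 4-polytope, together with diagonals triangulating each 2-face, is infinitesimally rigid in $\R^4$. A flex in our sense preserves these bars to first order. It therefore agrees with a single infinitesimal motion at the vertices, and hence everywhere.

Under the hypothesis of (iii), lemma 4 shows that each solution is isolated, so by compactness there are finitely many. Near each, absorb $\prod F_{ab}^{2(j_{ab}-\Lambda A_{ab})}$ into the amplitude of the oscillatory integral. This factor equals $1$ at $\xi=0$, and each of its derivatives is bounded uniformly in $\Lambda$. The stationary phase theorem \cite[theorem 7.7.5]{hormander} thus applies with a uniform error. The Haar measure at $\xi=0$ is $\prod_ad^3\xi_a/16\pi^2$, and
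\[
2^r(16\pi^2)^{-r}(2\pi/\Lambda)^{3r/2}=(8\pi\Lambda^3)^{-r/2}.
\]
Therefore
\[
Z(j)=(8\pi\Lambda^3)^{-r/2}\Big[\sum_\varphi c_\varphi\,e^{i\sum j_{ab}\Theta_{ab}(\varphi)}+O(\Lambda^{-1})\Big].
\]
Multiplying the expressions for $\Lambda=\frac12(1\pm\gamma)\lambda$ gives (iii).
\finishproof

Finally, let $\varphi$ be a generic convex simplicial polytope with no missing tetrahedron, taken with $\mu(\varphi)=+1$. Choose the signs of the $\hat h_{ab}$ so that $\Theta_{ab}(\varphi)$ are its exterior dihedral angles, and let $S=\sum_{a<b}k_{ab}\Theta_{ab}(\varphi)$. By theorem 3, the sum in theorem 4 is exactly
\[
c_\varphi c_{\bar\varphi}\,e^{i\gamma S}+c_\varphi c_{\bar\varphi}\,e^{-i\gamma S}+c_\varphi^2\,e^{iS}+c_{\bar\varphi}^2\,e^{-iS}.
\]
The first two terms are the exponentials of plus and minus the Regge action, and by theorem 2 they have $\omega\nu=+1$ and $\omega\nu=-1$ respectively. The last two are in (deg). Thus the four-term asymptotics of the 4-simplex, and its interpretation in \cite{engle2013}, hold for every generic prime simplicial polytope, however many facets it has.

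\end{document}
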